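# Generic immersions of hypersurfaces, fibered links and Artin groups

Claude

*Autonomous unpublished manuscript*

**Table of contents**

1. Introduction
2. An equation for the link of a divide
3. The group of the link of a divide
4. The obstructions to a fibration
5. The fibration for $n\ge4$
6. The fibration for $n\le3$
7. Examples

## §1. Introduction

Let $D$ be the unit ball of $\mathbb R^n$, $n\ge2$. By a *divide* we mean the image $P\subset D$ of a generic immersion $\varphi:N\to D$ of a non-empty compact manifold of dimension $n-1$, with $\varphi^{-1}(\partial D)=\partial N$. Generic means that at each $x\in P$ the normals of the local sheets through $x$, together with the normal of $\partial D$ if $x\in\partial D$, are linearly independent. The manifold $N$ need not be connected or orientable. The images $P_1,\dots,P_r$ of its components are the *branches* of $P$. The components of $D\setminus P$ are the *regions*. A region is *outer* if it meets $\partial D$, and *inner* otherwise.

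Let $T(P)=d\varphi(TN)\subset D\times\mathbb R^n$ be the set of vectors tangent to a sheet of $P$. The *link* of $P$ is
$$L(P):=T(P)\cap S,\qquad S:=\{(x,u)\mid |x|^2+|u|^2=1\}=S^{2n-1}.$$
For $n=2$ this is the definition of A'Campo [AC]. In general $L(P)$ is a closed immersed manifold of codimension two with normal crossings, like the link of the complex hypersurface $z_1\cdots z_m=0$. It is embedded if $n=2$ or if $P$ is embedded. A sheet $\{t=0\}$ of $P$ gives the sheet $\{t(x)+i\,dt(u)=0\}$ of $L(P)$. This equation co-orients the sheet, independently of the choice of $t$.

An *equation* for $L(P)$ is a smooth function $\theta:S\to\mathbb C$ with zero set $L(P)$ which, near each point of $L(P)$, has the form $z_1\cdots z_m$ in a chart with values in $\mathbb C^m\times\mathbb R^{2n-1-2m}$ that respects the co-orientations. The link is *fibered* if it has an equation whose argument has no critical point. The argument is then a locally trivial fibration $S\setminus L(P)\to S^1$. For an embedded link this is the usual notion of open book.

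A'Campo proved that connected divides in the disk have fibered links. We determine all divides with a fibered link, in every dimension. Let $K(P)$ be the simplicial complex whose vertices are the branches of $P$ and whose simplices are the sets of *pairwise* intersecting branches.

**Theorem.** *Let $P$ be a divide in the $n$-ball, $n\ge2$. The link $L(P)$ is fibered if and only if the following two conditions hold:*

(a) *$\tilde H_i(P;\mathbb Z)=0$ for all $i\le n-2$;*

(b) *if $n\ge4$, the complex $K(P)$ is simply connected.*

**Corollary.** *Every $(n-2)$-connected divide in the $n$-ball has a fibered link.*

A'Campo's theorem is the case $n=2$ of the corollary. In Section 7 we show that the converse of the corollary fails, and that for no $n\ge4$ can condition (b) be dropped. Condition (b) comes from Theorem 1 of Section 3: for $n\ge3$ the group of the link is the right-angled Artin group of $K(P)$. The fundamental group of a fiber is therefore one of the groups of Bestvina and Brady [B-B].

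The earlier extensions of the fibration theorem known to us concern curves. They treat divides on surfaces [I], oriented divides [G-I] and certain free divides [I-N]; see [AC-P] for a recent account. For planar divides made of intervals the converse is elementary, since a disconnected divide has a split link (compare [R]).

In higher dimensions, Johns [J] and Giroux [Gi] complexify Morse functions to Lefschetz fibrations. They start from a function, whereas our question concerns the link of a prescribed hypersurface. The complement of $T(P)$ in the whole tangent bundle has been studied, for cellular arrangements of submanifolds, by Deshpande [De].

Several ideas in the proof are borrowed. Our equation extends the function $\theta_{P,\eta}$ of [AC]. We study its argument with a flow, which plays the part of the geodesic flow in [D-O], and with isolating blocks in the sense of Conley [C]. The use of Bestvina–Brady groups to obtain manifolds which fail to fiber only for lack of a finite presentation is due to Damian [Da].

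## §2. An equation for the link of a divide

We put
$$L:=L(P),\qquad X:=S\setminus L,\qquad Z:=(D\times\mathbb R^n)\setminus T(P),\qquad p(x,u):=x.$$

Let first $\theta$ be any equation for $L$. By patching the radial and the rotation fields of the local coordinates $z_1$, we get two vector fields near $L$ which are tangent to $L$ and lift the radial and the rotation field of $\mathbb C$. Hence, for small $\varepsilon>0$:

- the set $E:=\{|\theta|\ge\varepsilon\}$ is a compact manifold, whose boundary is fibered by $\arg\theta$;
- the set $\{0<|\theta|\le\varepsilon\}$ is a product $\partial E\times(0,\varepsilon]$, with $\arg\theta$ constant along the second factor.

So regular levels of $\arg\theta$ have the homotopy type of finite complexes. If $\arg\theta$ has no critical point, it is a fibration by Ehresmann's theorem. Since meridians generate $H_1(X)$, the arguments of any two equations are homotopic.

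We now construct an equation. A tubular neighborhood of the immersion $\varphi$, compatible with $\partial D$, provides each sheet with a normal coordinate $t$, defined up to sign. Cover $D$ by finitely many connected charts in which the first coordinates $t_1,\dots,t_m$, $m\ge0$, are the normal coordinates of the sheets, and $P=\{t_1\cdots t_m=0\}$. In charts meeting $\partial D$ we take $|x|^2$ as the last coordinate. After shrinking the charts, compactness gives $\delta_0>0$ with the following property:

$(*)$ If $x$ lies in two charts and $|t_j(x)|<\delta_0$ in the first, then near $x$ the function $t_j$ is, up to sign, one of the normal coordinates of the second.

Fix a partition of unity $(\kappa_\alpha)$ for these charts. On the tangent bundle of a chart we use the induced coordinates, which include $\tau_j:=dt_j(u)$.

Choose an odd smooth function $\rho_1$ which is linear near $0$, concave and strictly increasing on $[0,1]$, and equal to $1$ on $[1,\infty)$. We require $\rho_1'(t)=e^{-1/(1-t)}$ for $t<1$ close to $1$. For $0<\delta<\delta_0$ put
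$$\rho(t):=\rho_1(t/\delta),\qquad b:=\rho'/\rho,\qquad s:=\frac{\rho\rho'}{\rho'^2-\rho\rho''}\ \text{ on }(-\delta,\delta).$$
Then $sb'=-b$, and $s(t)=t$ near $0$. Moreover $s(t)=\delta s_1(t/\delta)$, where near $t=1$
$$s_1=\frac{(1-t)^2\rho_1}{(1-t)^2\rho_1'+\rho_1}.$$
We extend $s_1$ to a bounded odd smooth function on $\mathbb R$. Thus $s(\pm\delta)=0$ and $s=O(\delta)$.

Each branch $P_i$ is a relative cycle modulo $2$. So we can give signs to the components of $D\setminus P_i$ which change across $P_i$. The product of these signs colors the regions. In each chart put
$$\theta(x,u):=\pm\prod_j\bigl(\rho(t_j)+i\rho'(t_j)\tau_j\bigr),\qquad f(x):=\theta(x,0),$$
with the sign for which $f$ has the sign of the coloring. A factor with $|t_j|\ge\delta$ equals $\pm1$. By $(*)$, therefore, $\theta$ is a well defined smooth function on $D\times\mathbb R^n$. Its zero set is $T(P)$. Over $D\setminus P$ its argument $\psi:Z\to\mathbb R/2\pi\mathbb Z$ satisfies
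$$\psi\equiv\sum_j\arctan\bigl(b(t_j)\tau_j\bigr)\pmod\pi .\tag{1}$$
The set $U:=\{|f|<1\}$ consists of the points where some $|t_j|<\delta$. Put $A:=D\setminus U$.

**Lemma 1.** *For small $\delta$ there are vector fields $Y$ and $J$ on $D\times\mathbb R^n$, with $Y$ covering a vector field $y$ on $D$, such that*
$$Yt_j=s(t_j),\quad Y\tau_j=\tau_j,\quad Jt_j=-\tau_j,\quad J\tau_j=t_j\qquad\text{where }|t_j|<\delta_0,\tag{2}$$
$$Y|u|^2\ge|u|^2,\qquad Y|x|^2>|x|^2-1.\tag{3}$$
*The restriction of $\theta$ to $S$ is an equation for $L$. On $Z$ we have $Y\psi=0$ and $J\psi\ge0$. Moreover $J\psi>0$ over $U$, and $J\psi\ge1$ near $T(P)$.*

**Proof.** Let $\partial_0$ be the coordinate field of $|x|^2$ in the charts meeting $\partial D$, and zero in the other charts. Put
$$Y:=\sum_\alpha\kappa_\alpha\Bigl(u\,\partial_u+\sum_js(t_j)\partial_{t_j}+\delta\,\partial_0\Bigr),\qquad J:=\sum_\alpha\kappa_\alpha\sum_j\bigl(t_j\partial_{\tau_j}-\tau_j\partial_{t_j}\bigr).$$
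Property $(*)$ gives (2). We have $Y|u|^2=(2+O(\delta))|u|^2$ and $Y|x|^2=O(\delta)$. On a neighborhood of $\partial D$ independent of $\delta$ we have $Y|x|^2=\delta$. This gives (3).

Thus $Y$ is transverse to $S$ and tangent to all the sheets $\{t_j=\tau_j=0\}$ of $T(P)$. It follows that the functions $t_j+i\tau_j$ which vanish at a point of $L$ are part of a chart of $S$. Near that point $\theta$ is their product times a nowhere vanishing function, which can be absorbed in one of them. So $\theta|_S$ is an equation.

From $sb'=-b$ we get $Y(b(t_j)\tau_j)=0$, and hence $Y\psi=0$ by (1) and continuity. Finally,
$$J\psi=\sum_j\frac{(\rho'^2-\rho\rho'')\tau_j^2+t_j\rho\rho'}{\rho^2+\rho'^2\tau_j^2},$$
where $\rho$ and its derivatives are evaluated at $t_j$. The $j$-th term is zero for $|t_j|\ge\delta$, positive for $|t_j|<\delta$, and equal to $1$ for small $t_j$. ∎

From now on $\delta$ is fixed.

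**Lemma 2.** *The pair $(Z,X)$ is $(n-1)$-connected.*

**Proof.** By (3), the field $y$ points outward along $\partial D$, and $Y(|x|^2+|u|^2)>0$ wherever $|x|^2+|u|^2\ge1$. So an orbit of $Y$ meets $S$ at most once, and every point outside the unit ball flows backward to $S$.

Let $I$ be the compact set of points of the unit ball which do not flow forward to $S$. By (3) it lies in $(\operatorname{int}D)\times\{0\}$. The flow preserves $T(P)$, so $X$ is a deformation retract of $Z\setminus I$. The zero section has codimension $n$, so $(Z,Z\setminus I)$ is $(n-1)$-connected by general position. ∎

## §3. The group of the link of a divide

The right-angled Artin group of $K(P)$ is
$$G(P):=\langle\, g_1,\dots,g_r\mid g_ig_j=g_jg_i\text{ if }P_i\cap P_j\ne\emptyset\,\rangle .$$

**Theorem 1.** *There is an isomorphism $\pi_1(Z)\cong G(P)$ under which $g_i$ is a meridian of $T(P_i)$. For $n\ge3$ we therefore have $\pi_1(X)\cong G(P)$, and $\psi_*:\pi_1(X)\to\mathbb Z$ sends each $g_i$ to $1$.*

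By a *box* we mean a coordinate box $O$ around a point of $D$, so small that only the $m$ sheets through that point meet it. The part of $Z$ over $O$ has the homotopy type of $(S^1)^m$. Its fundamental group is abelian, with the meridians of the sheets as a basis.

A path or a singular disk in the interior of $D$ is *generic* if it is transverse to all strata of $P$. To lift it to $Z$ is to choose along it a vector field $u$ which is transverse to every sheet that is met.

**Lemma 3.** *Every generic loop in $D$ has a lift which is null-homotopic in $Z$. In particular, every loop of $Z$ lying over a region is null-homotopic.*

**Proof.** Span the loop by a generic disk. The sheets of $P$ pull back to immersed intervals and circles in this disk. Choose a co-orientation for each of these curves. At each point of the disk, require $u$ to point to the chosen side of each sheet. This condition is open, convex and non-empty, so a partition of unity gives a lift of the disk. Over a region, all lifts of a loop are homotopic. ∎

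**Proof of Theorem 1.** Recall that each branch has a positive side at each of its simple points. Call a lift of a generic path *standard* if at each crossing with a branch the vector $u$ points to the positive side of that branch. With fixed end points, the standard lift is unique up to homotopy.

*The two meridians $\mu,\mu'$ at a self-crossing of a branch are equal in $\pi_1(Z)$.* Join the two preimages of the crossing point by a path $\beta$ in $N$. Cover $\varphi\circ\beta$ by a chain of boxes, and let $\gamma$ be a generic loop close to $\varphi\circ\beta$. Since the groups over the boxes are abelian, any lift of $\gamma$ carries the meridian of the sheet followed by $\beta$ from each box to the next. So *every* lift of $\gamma$ conjugates $\mu$ to $\mu'$. By Lemma 3 *some* lift is trivial. Hence $\mu=\mu'$.

*The standard lift of a generic loop is trivial.* Span the loop by a generic disk and remove small disks around the double points. The rest has a standard lift, so it is enough to consider a small loop around a double point. If two different branches cross there, we can take $u$ constant, and the lift is trivial. At a self-crossing we may suppose that the sign is that of $t_1t_2$, and take $(\tau_1,\tau_2)=(t_2,t_1)$. Then $t_1+i\tau_1$ and $t_2+i\tau_2$ wind once in opposite directions. The lift is $(\mu\mu'^{-1})^{\pm1}=1$.

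Fix a base point over a region. To a point of $N$ we associate an element of $\pi_1(Z)$ as follows. Go along the standard lift of a generic path to a box around its image, run through the meridian of its sheet, and return. By the preceding paragraph and the commutativity over boxes, this element does not depend on the path and is locally constant on $N$. We obtain one element $\mu_i$ for each branch. If $P_i$ meets $P_j$, then $\mu_i$ and $\mu_j$ commute.

An arbitrary lift of a generic loop differs from the standard lift by meridians inserted at the crossings. So $g_i\mapsto\mu_i$ defines a surjection $G(P)\to\pi_1(Z)$.

To construct a left inverse, take a loop in $Z$ with generic projection. We record a letter each time the projection crosses a branch $P_i$ while $u$ points to the negative side of $P_i$. The letter is $g_i$ if the crossing goes from the negative to the positive side, and $g_i^{-1}$ otherwise.

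For homotopy invariance it suffices to examine a small loop around a double point, with $u$ constant. For two different branches the word is empty, cancels, or is a commutator of letters $g_i^{\pm1},g_j^{\pm1}$. At a self-crossing of $P_i$, the vector $u$ points to the negative side along exactly one half of each of the two sheets. These two halves bound a quadrant, which the loop enters through one and leaves through the other. So the two letters cancel.

We get a homomorphism $\pi_1(Z)\to G(P)$ with $\mu_i\mapsto g_i$. The statement on $X$ follows from Lemma 2. ∎

**Remark.** If any two branches meet, the group is $\mathbb Z^r$. For hyperplanes in general position this is a result of Hattori [Ha].

## §4. The obstructions to a fibration

We will use the following theorem of Bestvina and Brady [B-B]. *For a finite flag complex $K$, the kernel of the homomorphism from its right-angled Artin group to $\mathbb Z$ which sends every generator to $1$ is finitely presented if and only if $K$ is simply connected.*

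**Theorem 2.** *If $L(P)$ is fibered, then $\tilde H_i(P;\mathbb Z)=0$ for $i\le n-2$. If moreover $n\ge3$, then $K(P)$ is simply connected.*

**Proof.** The kernel of $\psi_*$ on $\pi_1(X)$ is the fundamental group of the fiber, so it is finitely presented. With Theorem 1 this gives the second assertion.

Let $\mathbb F$ be a finite prime field and $\Lambda:=\mathbb F(T)$. Let $\mathcal L$ be the pull-back by $\psi:Z\to S^1$ of the rank one local system over $\Lambda$ with monodromy $T$. The cohomology of the fiber over $\mathbb F$ has finite dimension, and $T$ is transcendental over $\mathbb F$. So the Wang sequence gives $H^*(X;\mathcal L)=0$. By Lemma 2,
$$H^i(Z;\mathcal L)=0\qquad\text{for }i\le n-1.$$

We compute these groups with the Leray spectral sequence of $p:Z\to D$. Over a box around a point of $P$, the space $Z$ is homotopy equivalent to a torus on which $\mathcal L$ is non-trivial. Its cohomology vanishes, so all stalks of $R^qp_*\mathcal L$ along $P$ are zero. Over $D\setminus P$ the fiber of $p$ is $\mathbb R^n$, and $\mathcal L$ is trivial because $\psi$ is locally constant on the zero section.

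Thus $R^qp_*\mathcal L=0$ for $q>0$, and $p_*\mathcal L$ is the constant sheaf on $D\setminus P$ extended by zero. Hence
$$H^i(Z;\mathcal L)=H^i(D,P;\Lambda)=\tilde H^{i-1}(P;\Lambda).$$
The integral homology of $P$ is finitely generated and $\mathbb F$ is arbitrary, so the first assertion follows. ∎

## §5. The fibration for $n\ge4$

The map $\psi|_X$ is not a fibration, since it is locally constant on the compact set
$$C:=\{(x,u)\in S\mid x\in A\}.$$
We will see that under condition (a) this set contributes no homology.

Let $Q$ be the frontier of $A$ in $D$. At a point of $Q$ call an index $j$ *active* if $|t_j|=\delta$, and choose the signs so that $t_j=\delta$. Locally $A$ is given by the inequalities $t_j\ge\delta$ for the active $j$. So $A$ is a manifold with corners, with boundary $Q\cup(A\cap\partial D)$. Put
$$C^-:=\{(x,u)\in C\mid x\in Q,\ \tau_j\le0\text{ for some active }j\}.$$
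This is a closed subset of $C$.

The vector field $v:=\sum_\alpha\kappa_\alpha\sum_jt_j\partial_{t_j}$ on $D$ is tangent to $\partial D$ and satisfies $vt_j=t_j$ where $|t_j|<\delta_0$. Its flow shows that $P\subset\bar U$ is a homotopy equivalence. It also shows that each region deformation retracts to a component of $A$, which meets $\partial D$ exactly when the region is outer.

**Lemma 4.** *Let $n\ge2$ and assume* (a). *Let $A'$ be a component of $A$, and $Q':=Q\cap A'$. If $A'$ lies in an inner region, then $A'$ is acyclic. If it lies in an outer region, then $H_*(A',Q')=0$. Moreover $H_*(C,C^-)=0$.*

**Proof.** By excision, $H_i(A,Q)=H_i(D,P)=0$ for $i\le n-1$. Put $W:=A'\cap\partial D$. Lefschetz duality gives $H_i(A',Q')=H^{n-i}(A',W)$. If $W$ is empty, it follows that $A'$ is acyclic. If $W$ is not empty, then also $H^0(A',W)=0$. In that case both $H_*(A',Q')$ and $H_*(A',W)$ vanish.

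For $x\in Q$ put
$$\sigma(x):=\Bigl(x,\,-\sqrt{1-|x|^2}\;\frac{v(x)}{|v(x)|}\Bigr).$$
Let $e$ be a unit vector with $dt_j(e)\le0$ for an active $j$. The segment from $e$ to $-v(x)$ satisfies the same inequality and avoids $0$. So $C^-$ deformation retracts to $\sigma(Q)$. It remains to see that $\sigma:Q'\to C':=C\cap p^{-1}(A')$ is a homology equivalence.

If $W$ is empty, then $C'=A'\times S^{n-1}$, and $Q'=\partial A'$ is a homology sphere. The field $-v$ points out of $A'$. By Hopf's theorem the second component of $\sigma$ has degree $\chi(A')=1$, as required.

If $W$ is not empty, then $C'$ is obtained from $A'\times S^{n-1}$ by collapsing the spheres over $W$. So
$$H_*(C',W)=H_*(A'\times S^{n-1},W\times S^{n-1})=0.$$
Hence $p:C'\to A'$ is a homology equivalence. So is the inclusion $p\circ\sigma:Q'\to A'$, and therefore so is $\sigma$. ∎

Let $\bar X$ be the infinite cyclic covering of $X$ defined by $\psi$. We write again $\psi:\bar X\to\mathbb R$ for the lift.

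**Lemma 5.** *Let $n\ge4$ and assume* (a) *and* (b). *Then $\bar X$ has the homotopy type of a finite complex.*

**Proof.** Since $Y$ is transverse to $S$, there is a smooth function $\lambda$ on $S$ for which $V:=J+\lambda Y$ is tangent to $S$. The flow of $V$ preserves $L$, so it is complete on $X$ and on $\bar X$. By Lemma 1 we have $V\psi=J\psi\ge0$. Near any point of $S\setminus C$, including the points of $L$, the function $V\psi$ is bounded below by a positive constant.

Consider a point of the frontier of $C$ and an active index $j$. Since $s(\delta)=0$, formula (2) gives
$$Vt_j=-\tau_j,\qquad\text{and}\qquad V^2t_j=-\delta\ \text{ if }\tau_j=0.$$
So the backward orbit of a point of $C^-$ leaves $C$ at once. At every other point of the frontier all active $\tau_j$ are positive. There the backward orbit enters the interior of $C$, and the forward orbit leaves $C$. We deduce:

$(**)$ *A half orbit in $\bar X$ along which $\psi$ is bounded passes over the interior of $C$.*

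Indeed, its image in $S$ has a non-empty invariant limit set. The lower bounds on $V\psi$ force this set to lie in $C$. It cannot meet the frontier of $C$, because every orbit through the frontier leaves $C$.

For $k\in\mathbb Z$ put $\Omega_k:=\{\psi<k\pi\}\subset\bar X$. Let $C_k$ and $C_k^-$ be the parts of the level $\{\psi=k\pi\}$ which lie over $C$ and $C^-$. The set $C_k$ is a copy of a union of components of $C$. The four sets
$$\Omega_k\ \subset\ \Omega_k\cup C_k^-\ \subset\ \Omega_k\cup C_k\ \subset\ \Omega_{k+1}$$
are invariant under the backward flow. This flow moves the second set into the first. By $(**)$ it moves every point of the fourth into the open set $\Omega_k\cup\operatorname{int}C_k$, hence every compact subset of the fourth into the third. So the first and the last inclusion are weak homotopy equivalences.

By (1), we have $\psi\ge k\pi$ near every point of $C_k\setminus C_k^-$. Therefore the third set is the union of its closed subsets $\Omega_k\cup C_k^-$ and $C_k$, which meet in $C_k^-$. The backward flow deformation retracts a neighborhood of $C^-$ in $C$ onto $C^-$; this is Ważewski's lemma, see [C]. So excision applies, and for any local coefficients
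$$H_*(\Omega_{k+1},\Omega_k)\cong H_*(C_k,C_k^-).$$

We take coefficients in the group ring $\mathbb Z[\pi_1\bar X]$. By Lemmas 2 and 3, loops in $C$ are null-homotopic in $X$. The coefficients are thus constant on $C_k$, and the right-hand side vanishes by Lemma 4. It follows that $H_*(\bar X,\{\psi<k\pi\})=0$ for all $k$.

The involution $u\mapsto-u$ changes $\psi$ into $-\psi$, so also $H_*(\bar X,\{\psi>0\})=0$. The Mayer–Vietoris sequence now gives
$$H_*\bigl(\bar X,\{0<\psi<\pi\};\,\mathbb Z[\pi_1\bar X]\bigr)=0 .$$
On the strip $\{0<\psi<\pi\}$ we have $V\psi>0$, and by $(**)$ no half orbit stays in it. So the strip is the product of an interval and the regular level $\{\psi=\pi/2\}$. By Section 2 this level has the homotopy type of a finite complex.

Hence the chain complex of the universal covering of $\bar X$ is equivalent to a finite complex of finitely generated free $\mathbb Z[\pi_1\bar X]$-modules. The group $\pi_1\bar X$ is finitely presented, by (b), Theorem 1 and [B-B]. By Wall [W], a connected CW complex with these two properties has the homotopy type of a finite complex. ∎

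We quote two more results. The first is the fibering theorem of Farrell [F], in the relative form given by Siebenmann [S].

*Let $E$ be a compact connected smooth manifold of dimension at least $6$. Let $\psi:E\to S^1$ be surjective on $\pi_1$ and a smooth fibration on $\partial E$. Assume that the associated infinite cyclic covering has the homotopy type of a finite complex and that $\operatorname{Wh}(\pi_1E)=0$. Then $\psi$ is homotopic, relative to $\partial E$, to a smooth fibration.*

The second is due to Hu [Hu]: *the fundamental group of a finite non-positively curved polyhedron has trivial Whitehead group.* This applies to a right-angled Artin group, since its standard cube complex is finite and non-positively curved (see [B-B]).

**Theorem 3.** *If $n\ge4$ and $P$ satisfies* (a) *and* (b), *then $L(P)$ is fibered.*

**Proof.** The manifold $E=\{|\theta|\ge\varepsilon\}\subset S$ has dimension $2n-1\ge7$. It is a deformation retract of $X$, and $\psi$ fibers its boundary. By Theorem 1 and [Hu], $\operatorname{Wh}(\pi_1E)=0$. By Lemma 5 the fibering theorem applies and gives a fibration $\psi'$ of $E$ equal to $\psi$ on $\partial E$.

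By the uniqueness of collars we may assume that $\psi'=\psi$ near $\partial E$. Extend $\psi'$ by $\psi$ to $X$. Then $|\theta|e^{i\psi'}$ is an equation for $L$ whose argument has no critical point. ∎

## §6. The fibration for $n\le3$

The fibering theorem is not available in dimension $5$. We use instead that a compact acyclic smooth domain in $\mathbb R^2$ or $\mathbb R^3$ is a ball, by the theorems of Schoenflies and Alexander. For $n=3$ the outer regions may still be knotted. We will cut them away, construct a fibration in the resulting sphere, and then identify that sphere with $S$.

**Theorem 4.** *If $n\le3$ and $P$ satisfies* (a), *then $L(P)$ is fibered.*

**Proof.** *Step 1: cutting away the outer regions.* The function $bs=\rho'^2/(\rho'^2-\rho\rho'')$ is continuous and positive on $(-\delta,\delta)$. If $|f|\le1/2$, then some $|\rho(t_j)|$ is at most $2^{-1/n}$. So there is $c>0$ with
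$$y\log|f|=\sum_jb(t_j)s(t_j)\ge c\qquad\text{on }\{0<|f|\le1/2\}.\tag{4}$$

Put $q:=|f|^{1/c}\chi(|f|)$ on the outer regions and $q:=0$ elsewhere. Here $\chi$ is smooth, non-decreasing, zero near $0$, and so large that $q>1$ at the points of outer regions where $|f|\ge1/2$. Put
$$h:=1-|x|^2-q,\qquad B:=\{x\in D\mid h(x)\ge0\},\qquad \Sigma:=\{(x,u)\mid x\in B,\ |u|^2=h(x)\}.$$
By (4) we have $yq\ge q$ on $B$. With (3) this gives
$$Y(|u|^2-h)>|u|^2-h\qquad\text{over }B.\tag{5}$$
So $B$ is a smooth domain along whose boundary $y$ points outward, and $\Sigma$ is a smooth hypersurface transverse to $Y$.

Let $P_+$ be the union of $P$ and the inner regions. Over a neighborhood of $P_+$ the hypersurfaces $\Sigma$ and $S$ coincide. In particular $\Sigma\cap T(P)=L$. Note also that $B\setminus P_+\subset U$.

By (4), the backward flow of $y$ gives a diffeomorphism
$$B\setminus P_+\cong(\partial B\setminus P)\times[0,\infty),\tag{6}$$
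and it moves $B$ into arbitrarily small neighborhoods of the invariant set $P_+$. So $B$ has the homology of $P_+$. By Lemma 4, $H_*(D,P_+)=0$. Hence $B$ is acyclic, and there is a diffeomorphism $\Phi:B\to D$. It induces a diffeomorphism
$$\Sigma\to S,\qquad(x,u)\mapsto\Bigl(\Phi(x),\ u\sqrt{(1-|\Phi(x)|^2)/h(x)}\Bigr).\tag{7}$$
The quotient under the root is smooth and positive, since both of its terms are defining functions for $B$.

*Step 2: the link $L$ is fibered in $\Sigma$.* We use the following observation. If a $Y$-invariant function has non-zero differential at a point of $\Sigma$, then so has its restriction to $\Sigma$.

For $\eta>0$ put $\theta_\eta(x,u):=\theta(x,\eta u)$. This restricts to an equation for $L$ in $\Sigma$. Its argument is $Y$-invariant by (1), and has non-zero differential over $U$ by Lemma 1. So on $\Sigma$ it has no critical point over $U$. Only the inner regions remain to be treated.

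Let $R$ be an inner region. It is acyclic by Lemma 4. Over $R$ we write $u=\sqrt{1-|x|^2}\,e$ with $e\in S^{n-1}$, and we put
$$a_0:=\sqrt{1-|x|^2}\;\nabla f/f:R\to\mathbb R^n .$$
The zero set of $a_0$ is $A\cap R$, and $|a_0|$ tends to infinity at $P$. The function
$$\langle a_0(x),e\rangle=\sum_jb(t_j)\tau_j$$
is the restriction of a $Y$-invariant function. By the observation it has no critical point over $U\cap R$. Taking $e=a_0/|a_0|$, we see that $|a_0|$ has no critical point in $U\cap R$.

So $R$ is the union of the compact domain $\{|a_0|\le1\}$ and an open collar. This domain is acyclic, hence a ball. We obtain a diffeomorphism $w:R\to\mathbb R^n$ with $|w|=|a_0|$ outside a compact set.

Since $df\ne0$ on $U\cap R$, the domain $R\cap\{|f|\ge1/2\}$ is also a deformation retract of $R$. Along its boundary $a_0$ is an inward normal field. Thus $a_0/|a_0|$ has degree $\pm1$ on the large spheres $\{|w|=\text{const}\}$. By Hopf's classification of maps of spheres there is a smooth map $a:R\to\mathbb R^n$ such that:

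- $|a|=|w|$;
- $a=a_0$ outside a compact set $R_0\supset A\cap R$;
- near $w=0$, the map $a$ is the composition of $w$ with an orthogonal map.

The function $\langle a(x),e\rangle$ has no critical point on $R\times S^{n-1}$. Indeed, if $a(x)\ne0$, a critical point would have $e=\pm a/|a|$ and $d|a|=0$, which is impossible. If $a(x)=0$, then $\langle da,e\rangle\ne0$ because $da$ is invertible.

Now put
$$\Theta_\eta:=\theta_\eta\cdot\exp\bigl(i\eta\langle a-a_0,e\rangle\bigr)$$
over each inner region, and $\Theta_\eta:=\theta_\eta$ on the rest of $\Sigma$. By (1), as $\eta\to0$ the form $\eta^{-1}d\arg\Theta_\eta$ converges to $d\langle a,e\rangle$, uniformly over $R_0$. Outside the finitely many sets $R_0$ nothing has changed. So for small $\eta$ the function $\Theta_\eta$ is an equation for $L$ in $\Sigma$ whose argument has no critical point.

*Step 3: return to $S$.* It suffices to find a diffeomorphism $\Sigma\to S$ which is the identity near $L$.

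If $P$ does not meet $\partial D$, it lies in the interior of a smooth ball contained in $\operatorname{int}B$. By the disk theorem we can choose $\Phi$ to be the identity on that ball. Then (7) is the required map.

Suppose that $P$ meets $\partial D$. Let $M\subset\Sigma\setminus L$ be the part of $\Sigma$ over $B\setminus P_+$. In the coordinates (6), the function $h$ is the second coordinate times a smooth positive function. It follows that
$$M\cong(\partial B\setminus P)\times\mathbb R^n.$$
The set $\partial B\setminus P$ is a finite union of open intervals if $n=2$, and of open planar surfaces of finite type if $n=3$. So every compact subset of $M$ can be isotoped within $M$ into an arbitrarily small neighborhood of a finite set if $n=2$, and of a finite graph if $n=3$.

For $n=3$ this graph is null-homotopic in $\Sigma\setminus L$. To see this, put $Z_B:=Z\cap p^{-1}(B)$. Since $B$ is simply connected, the proof of Lemma 3 shows that loops in $M$ are null-homotopic in $Z_B$. By (5), the proof of Lemma 2 shows that $(Z_B,\Sigma\setminus L)$ is $2$-connected.

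In a $5$-manifold, homotopic embeddings of a graph are isotopic. So in both dimensions the compact set $\Sigma\cap p^{-1}(\operatorname{supp}q)\subset M$ lies in the interior of a smooth ball $\Delta$ in the connected manifold $\Sigma\setminus L$.

Since $\Sigma$ is a standard sphere, $\Sigma\setminus\operatorname{int}\Delta$ is a smooth closed ball. It contains $L$ in its interior, and it is also a subset of $S$. Two smooth embeddings of a closed ball in $S$ differ by a diffeomorphism of $S$. Applying this to the inclusion and to the restriction of (7), we extend the inclusion to a diffeomorphism $\Sigma\to S$. ∎

Theorems 2, 3 and 4 together prove the theorem of the introduction.

**Proof of the Corollary.** An $(n-2)$-connected divide satisfies (a). A partition of unity subordinate to small neighborhoods of the branches gives a map $P\to K(P)$. Since the branches are connected, every edge loop of $K(P)$ is homotopic to the image of a loop in $P$. So $K(P)$ is simply connected if $P$ is. ∎

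## §7. Examples

**Example 1.** Let $P$ have one branch, and let $n\ge3$. Then the group of the link is $\mathbb Z$, and (a) alone decides whether the link is fibered. When it is, the fiber is simply connected.

In particular, an embedded divide has a fibered link if and only if it is a homology sphere or an acyclic manifold. The boundary of Mazur's contractible manifold [M] is a homology sphere which embeds in $\mathbb R^4$ and is not simply connected. So the converse of the Corollary fails for $n=4$.

**Example 2.** Let $n\ge4$, and let $K$ be a finite simplicial complex of dimension $2$, linearly embedded in the interior of $D$. We construct a divide $P_K$ with one branch $P_\sigma\cong S^{n-1}$ for each simplex $\sigma$ of $K$.

- For a vertex, $P_\sigma$ is a small round sphere around it.
- For an edge, take a segment in its interior whose ends lie inside the spheres of its two vertices. Let $P_\sigma$ be the rounded boundary of a thin tube around this segment.
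- For a triangle, take a smooth convex disk in its interior which misses only a very thin strip along the sides. Let $P_\sigma$ be the rounded boundary of a still thinner product of this disk with $D^{n-2}$.

The disk of a triangle meets the spheres of its three vertices and three edges in six arcs. Two of these arcs cross, and then only once, exactly when they belong to an edge and one of its vertices. It follows that $m$ branches meet if and only if their simplices form a chain under inclusion, and that their intersection is then a sphere $S^{n-m}$. In particular $K(P_K)$ is the barycentric subdivision of $K$.

Consider the Mayer–Vietoris spectral sequence of the covering of $P_K$ by its branches. The non-empty intersections are connected, since $m\le3<n$. Their homology of positive degree contributes only in total degree $(m-1)+(n-m)=n-1$. Therefore $H_i(P_K)=H_i(K)$ for $i\le n-2$. By the Theorem,
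$$L(P_K)\text{ is fibered}\iff K\text{ is contractible}.$$

Now take for $K$ a two-dimensional spine of the punctured boundary of Mazur's manifold, triangulated in $\mathbb R^4\subset\mathbb R^n$. It is acyclic and not simply connected. So for every $n\ge4$ there is a divide, made of embedded spheres, which satisfies (a) and whose link is not fibered.

**Remark.** In the plane, A'Campo also expresses the monodromy as a product of Dehn twists. For $n\ge3$, Theorem 1 identifies the fundamental group of the fiber with the kernel of $G(P)\to\mathbb Z$, and the outer action of the monodromy on it with conjugation by any $g_i$. Our proof does not give a formula for the monodromy diffeomorphism itself.
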